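\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bff}{\boldsymbol{f}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spin}{Spin}
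\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\spe}{sp}

\title{$K$-theoretic critical pullbacks via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a $(-1)$-shifted Lagrangian $M$ on the derived critical locus of a function $\phi$, Cao, Toda and Zhao attach a map from the Grothendieck group of matrix factorizations of $\phi$ to that of coherent sheaves on $M$. We give a short and elementary proof of their theorem, under weaker hypotheses.

A factorization is specialized to the normal cone by dividing its differential by the deformation parameter and reducing a stable lattice modulo that parameter. No singularity categories, ind-coherent sheaves or graph constructions are used.
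\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth stack $X$ over $\C$ together with a regular function $\phi_X$ is called a \textit{Landau-Ginzburg model}. Its \textit{matrix factorizations} are the $\Z/2$-graded coherent sheaves $F$ equipped with an odd endomorphism $d$ such that
$$d^2=\phi_X\cdot\id_F.$$
They form a triangulated category \cite{Orl,EP}, whose Grothendieck group $K_0(X,\phi_X)$ is known as \textit{critical $K$-theory}.

Joyce and Safronov \cite{JS} conjectured that $(-1)$-shifted Lagrangians on the derived critical locus give objects of this category. Cao, Toda and Zhao \cite{CTZ} established a $K$-theoretic version, in the dual form of a pullback from $K_0(X,\phi_X)$ to the $K$-theory of the Lagrangian. They applied it to quantum $K$-theory of critical loci and to Donaldson-Thomas theory of Calabi-Yau 4-folds. The purpose of this paper is to give a simpler proof of their main theorem.

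\subsection{Statement of the theorem}

Let $X$ be a smooth quotient stack, $\pi_X\colon B\to X$ a flat map, and $\phi=\phi_X\circ\pi_X$. Let $\bff\colon\bM\to B$ come from an oriented exact Lagrangian on the derived critical locus of $\phi$, and let $f\colon M\to B$ be its classical truncation. Suppose that the cotangent complex has a symmetric resolution
\begin{equation}\label{eq:res}
\bbE:=\bbL_{\bff}|_M\cong\big(V\xrightarrow{a}E\xrightarrow{a^\vee}V^\vee\big)
\end{equation}
by vector bundles, where $E$ carries a non-degenerate quadratic form $q_E$. The precise hypotheses are in Setting \ref{setting}.

\begin{theorem}[{\cite[Thm.~1.1]{CTZ}}]\label{thm:main}
In Setting \ref{setting} there is a well-defined homomorphism, the critical pullback,
\begin{equation}\label{eq:main}
f^!_{\pi_X}\colon K_0(X,\phi_X)\xrightarrow{\ \sigma\ }K_0(E,q_E)\xrightarrow{\Spin}K_0(M,\Z[1/2])\xrightarrow{\sqrt{\det V^\vee}}K_0(M,\Z[1/2]),
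\end{equation}
and it does not depend on the resolution \eqref{eq:res}.
\end{theorem}

The arrows are given in Definitions \ref{def:sigma} and \ref{def:spin}. The next statement, which is not used in the proof of the theorem, identifies them with the known ones. Here $\can$ regards a sheaf on the zero locus $Z(\phi_X)$ as a factorization with $d=0$, and $f_Z\colon M\to Z(\phi)$ is induced by $f$.

\begin{prop}[see \S\ref{sec:compare}]\label{prop:compare}
The maps $\sigma$ and $\Spin$ coincide with those of \cite{CTZ}. Whenever Park's square root virtual pullback $\sqrt{f_Z^!}$ is defined, we have
$$f^!_{\pi_X}\circ\can=\sqrt{f_Z^!}\circ\pi_X^*\colon K_0(Z(\phi_X))\to K_0(M,\Z[1/2]),$$
and this identity determines $f^!_{\pi_X}$.
\end{prop}

\subsection{Outline of the proof}

The difficulty lies in the \textit{specialization map} $\sigma$. On the deformation to the normal cone, with parameter $t$, the function $\phi/t^2$ is regular. A factorization $(F,d)$ of $\phi$ gives a factorization $(F,d/t)$ of $\phi/t^2$ over $t\neq0$, which has to be extended across $t=0$. We use three observations.
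\begin{itemize}
\item If $\overline F$ is the pullback of $F$ modulo $t$-torsion, then $L=\overline F+(d/t)\overline F$ is an extension, because $(d/t)^2$ is regular. All $t$-torsion-free extensions have the same class modulo $t$, so $[L/tL]$ is additive in $F$.
\item If $h$ is a contracting homotopy of $F$, then $th$ preserves $L$ and contracts it.
\item A locally free factorization on $X$ vanishes in the derived category exactly when it has a contracting homotopy twisted by a vector bundle. The previous point applies to such homotopies unchanged.
\end{itemize}
The result is explicit. If $M\subset B=X$ is a closed subscheme with ideal $I$, then $L/tL$ is the associated graded of the filtration
$$F^0=F,\qquad F^k=I^kF+I^{k-1}dF\quad(k\geqslant1).$$

We define $\Spin$ by one formula on $M$, using the Clifford algebra of $E$. Independence of the resolution is checked on sheaves supported on maximal isotropic subbundles.

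\subsection*{Related works}

We know of two earlier constructions. In \cite[\S4]{CTZ}, sheaves on $Z(\phi_X)$ are specialized first, and the result is then shown to descend along $\can$. The descent uses Orlov's equivalence, derived zero loci, relative singularity categories, and compact generation of ind-coherent and quasi-coherent sheaves. Independence of the resolution is deduced from Park's work \cite{Park1}, through a comparison with cosection localization.

Choa and Oh \cite{CO} specialize factorizations directly. Theirs is the closest work to ours, and the rescaling $d\mapsto d/t$ appears there. They extend $(F,d/t)$ to a locally free factorization on a blowup which depends on $F$, push it down using \v{C}ech resolutions, and invoke the smooth-local nature of coacyclicity. They obtain a triangulated functor, which is more than we construct, and their version of Theorem \ref{thm:main} assumes that $M$ has the resolution property. By allowing extensions that are not locally free, we avoid both the blowup and the pushforward. Remark \ref{rmk:CO} shows that the two specializations agree in $K$-theory.

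Several ingredients are borrowed. Lemma \ref{lem:potential} is a classical form of Park's description of locked forms as functions on deformation spaces \cite[Prop.~1.2.1]{Park2}; see also \cite[Lem.~4.4]{CTZ}. We include a direct proof. The comparison of lattices is the argument for Brauer's decomposition map \cite[\S15.2]{Ser}, and the lattice $L$ is a variant of the d\'ecalage of Deligne and Berthelot-Ogus \cite[\S8]{BO}. Lemma \ref{lem:contraction} is an elementary substitute for the known relation between acyclicity and local contractibility \cite{PV2,EP,CO}.

Spinor $2$-periodic complexes and their Euler characteristics come from \cite{PV1,Chi}; see also \cite{OS,Kuh,CO}. Our formula for $\Spin$ imitates the description of the signature operator as a twisted Dirac operator \cite[Ch.~II]{LM}. Passing to a cover on which isotropic subbundles exist is a method of \cite{OT,KP}.

\subsection*{Notations and Conventions}

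Classical stacks are algebraic and of finite presentation over $\C$. We write $K_0(Y)$ for the Grothendieck group of coherent sheaves on $Y$, and use d\'evissage and the localization sequence freely \cite{Kh}.

Square roots are given by the binomial series, as in \cite[\S5.1]{OT}. For a virtual bundle $\alpha$ of rank $4^m$,
$$\sqrt\alpha:=2^m\sum_{k\geqslant0}\binom{1/2}{k}\,(4^{-m}\alpha-1)^k.$$
This operator is invertible and multiplicative in $\alpha$, and $\sqrt{\beta^2}=\beta$ if $\rk\beta=2^m$. If $M$ is a scheme or an algebraic space, classes of rank zero act nilpotently. The sum is then finite, and $K_0(M,\Z[1/2])$ means $K_0(M)\otimes\Z[1/2]$.

When $M$ has stabilizers, the last arrow of \eqref{eq:main} needs an interpretation, here as in \cite{CTZ}: the sign character of $\mu_2$ has no square root in $K_0(B\mu_2)\otimes\Z[1/2]$. We keep the same series, and for $Y$ over $M$ we complete $K_0(Y)\otimes\Z[1/2]$ at the ideal $J$ of rank zero virtual bundles on $M$. This changes nothing when $M$ is an algebraic space. The series then converges also for classes built from exterior powers of a subbundle of a bundle pulled back from $M$. Indeed, modulo $J$ these satisfy the relations of the $K$-ring of a Grassmannian, where classes of rank zero are nilpotent. The map $\sigma$ is integral and involves no completion.

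\section{Exact Lagrangians and the deformation space}

In this section we fix the hypotheses, and show that $\phi$ degenerates to the quadratic form on the normal cone.

\subsection{Setting}

Let $\DR(\bM/B)$ be the Hodge-completed derived de Rham complex. A $(-2)$-shifted closed $2$-form is a class in $H^0(\mathrm{Fil}^2\DR(\bM/B))$. Its class in periodic cyclic homology is its image in $H^0(\DR(\bM/B))$.

\begin{setting}\label{setting}
We fix the following data.
\begin{enumerate}
\item (LG) A quotient $X=[S/H]$ of a smooth quasi-projective scheme by a linear algebraic group, a regular function $\phi_X$ on $X$, and a flat map $\pi_X\colon B\to X$ of classical stacks. We put $\phi=\phi_X\circ\pi_X$.
\item (Lagrangian) A map of derived stacks $\bff\colon\bM\to B$ with an oriented $(-2)$-shifted symplectic form $\Omega$, whose image in $H^0(\DR(\bM/B))$ is that of $\phi$.
\item (DM) The classical truncation $f\colon M\to B$ is a Deligne-Mumford morphism.
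\item (Resolution) A symmetric resolution \eqref{eq:res}, in degrees $-2,-1,0$.
\end{enumerate}
\end{setting}

This is \cite[Setting~2.5]{CTZ} with some hypotheses removed. We do not ask that $B$ be smooth or have affine stabilizers, that $f$ be quasi-projective, or that $\phi_X$ be flat or vanish on its critical locus. By \cite[Cor.~3.1.3]{Park2}, item (2) amounts to an oriented exact Lagrangian on the derived critical locus of $\phi$.

\subsection{Cones and orientations}\label{sec:cones}

Let $\fC\to M$ be the cone stack parametrizing maps $\bbE[-1]\to\oO$. It contains the intrinsic normal cone $\fC_f$ as a closed substack \cite{BF}. The $2$-form underlying $\Omega$ restricts to a class in $H^0(\Sym^2(\bbE[-1]))$, and evaluating this class gives a function $q$ on $\fC$. None of these depends on the resolution. The resolution gives a presentation \cite[Prop.~1.7]{Park1}
\begin{equation}\label{eq:pres}
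\fC=[C/V]\xleftarrow{\ p\ }C:=\{a^\vee=0\}\xrightarrow{\ i\ }E,\qquad p^*q=i^*q_E.
\end{equation}

An orientation of a quadratic space of even dimension assigns a sign $(-1)^{|\Lambda|}$ to each maximal isotropic subspace $\Lambda$ \cite[Def.~2.2]{OT}. For $x\in M(\C)$, the isomorphism classes of points of $\fC_x$ form the quadratic space $\ker a_x^\vee/\im a_x$, which is oriented by the orientation of $\bbE$. The induced orientation of $E$ is the one for which any maximal isotropic $\Lambda\supset\im a_x$ has the same sign as $\Lambda/\im a_x$.

\subsection{The potential function}

Let $D\to B\times\mathbb{A}^1$ be the deformation to the normal cone of $f$ (\cite{Kre}, \cite[Thm.~2.31]{Man}), and let $t$ be the coordinate on $\mathbb{A}^1$. The stack $D$ is flat over $\mathbb{A}^1$, with
$$D|_{t\neq0}=B\times\C^*,\qquad D|_{t=0}=\fC_f.$$
It has the following smooth charts along $t=0$. Take affine schemes $B'$ smooth over $B$ and $M'$ \'etale over $M\times_BB'$. Embed $M'$ in an affine space $U=\Spec R$ over $B'$, with ideal $I$. The chart is $\Spec R[t,I/t]$, and its fiber over $t=0$ is $\Spec\bigoplus_k I^k/I^{k+1}$.

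\begin{lemma}\label{lem:potential}
The function $\bar\phi:=\phi/t^2$ is regular on $D$, and it restricts to $q$ on $\fC_f$.
\end{lemma}

\begin{proof}
Since $t$ is not a zero divisor, we may work in a chart. We must show that $\phi\in I^2$, and that its class in $I^2/I^3$ is the pullback of $q$.

Choose a semi-free dg algebra resolution of $R/I$ over $R$, with finitely many generators in each negative degree. The generators $\xi_i$ of degree $-1$ map to generators $g_i$ of $I$. The generators $\eta_j$ of degree $-2$ map to elements $\sum_ic_{ji}\xi_i$ with $\sum_ic_{ji}g_i=0$.

The complex $\DR(M'/U)$ then lies in degrees $\leqslant0$. Its degree zero part is the power series ring over $R$ in the variables $u_i=-d_{\mathrm{dR}}\xi_i$. The boundaries in this ring are generated by those of $\xi_i$ and $d_{\mathrm{dR}}\eta_j$, namely $g_i-u_i$ and $\pm\sum_ic_{ji}u_i$. Hence $u_i\mapsto g_i$ defines a map of $R$-algebras
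$$H^0(\DR(M'/U))\to R/I^3.$$

The pullback of $\Omega$ lies in $\mathrm{Fil}^2$, so it is represented by a quadratic form $Q(u)$ plus terms of higher order. By Setting \ref{setting}\,(2) it is cohomologous to $\phi$. Therefore $\phi\equiv Q(g)$ modulo $I^3$. On the other hand, the image of the underlying $2$-form under $\bbE[-1]|_{M'}\to\bbL_{M'/U}[-1]\to I/I^2$ is the leading term $Q(g)\in\Sym^2(I/I^2)$. By definition, the image of this in $I^2/I^3$ is the pullback of $q$.
\end{proof}

\section{Factorizations and twisted contractions}

We recall factorization categories, and give a concrete criterion for an object to vanish in them.

\subsection{Critical $K$-theory}

Let $w$ be a regular function on a stack $Y$. A \textit{factorization} of $w$ is a $\Z/2$-graded coherent sheaf $F$ with an odd endomorphism $d$ such that $d^2=w$. It is \textit{acyclic} if it lies in the thick subcategory of the homotopy category generated by totalizations of bounded exact complexes of factorizations. The Verdier quotient by acyclic objects is $\MF(Y,w)$, and $K_0(Y,w)$ is its Grothendieck group.

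Short exact sequences of factorizations give distinguished triangles in $\MF(Y,w)$. Flat pullback and pushforward along a closed immersion are exact, so they induce maps of these groups.

For a $\Z/2$-graded coherent sheaf $A$, put
$$P(A)=A\oplus A[1],\qquad d(x,y)=(wy,x).$$
This factorization is contracted by $(x,y)\mapsto(y,0)$. An even map $g\colon A\to F$ extends to the morphism $P(A)\to F$ given by $(x,y)\mapsto g(x)+dg(y)$. If $A$ is the even part of $F$, the kernel and cokernel of this morphism are purely odd, so they are shifts of sheaves on the zero locus $Z(w)$. This recovers the standard fact that
\begin{equation}\label{eq:can}
\can\colon K_0(Z(w))\to K_0(Y,w)\quad\text{is surjective.}
\end{equation}

We need one theorem about $X=[S/H]$, due to Thomason (\cite{Tho}, \cite[Thm.~2.1]{Tot}): \textit{every coherent sheaf on $X$ is a quotient of a vector bundle.}

\begin{lemma}\label{lem:additive}
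Let $s$ be a function from factorizations of $\phi_X$ to an abelian group. Suppose that $s$ is additive on short exact sequences and vanishes on locally free acyclic factorizations. Then $s$ induces a homomorphism on $K_0(X,\phi_X)$.
\end{lemma}

\begin{proof}
Let $F$ be acyclic. Choose a surjection $A\to F$ from a graded vector bundle. The kernel $F'$ of $P(A)\to F$ is acyclic, and $s(F')=-s(F)$. As $S$ is smooth, repeating this $\dim S$ times gives a locally free factorization. So $s(F)=0$.

For a morphism $g\colon F\to G$, additivity gives $s(\Cone g)=s(G)+s(F[1])$. The case $g=\id$ shows that $s(F[1])=-s(F)$, so $s(\Cone g)=s(G)-s(F)$. This suffices, since an isomorphism in $\MF(X,\phi_X)$ is a roof of two morphisms with acyclic cones, and a distinguished triangle is isomorphic to a cone triangle.
\end{proof}

\subsection{A criterion for acyclicity}

\begin{definition}
A \textit{twisted contraction} of a factorization $(F,d)$ on $Y$ consists of a vector bundle $W$, a surjection $\epsilon\colon W\to\oO_Y$, and an $\oO_Y$-linear map $v\mapsto h_v$ from $W$ to the odd endomorphisms of $F$, such that
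$$dh_v+h_vd=\epsilon(v)\cdot\id_F.$$
\end{definition}

\begin{lemma}\label{lem:contraction}
We have the following.
\begin{enumerate}
\item On any stack, a factorization with a twisted contraction is acyclic.
\item On $X$, every locally free acyclic factorization has a twisted contraction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T=\bigwedge^\bullet W\otimes F$, with the Koszul sign rule, so that interior products anticommute with $d$ and with each $h_v$. Since $\epsilon$ is surjective, the Koszul complex $(T,\iota_\epsilon)$ is a bounded exact complex of factorizations. Its totalization $(T,d+\iota_\epsilon)$ is therefore acyclic.

For a local basis $v_i$ of $W$ with dual basis $v_i^\vee$, put $\Phi=\sum_i\iota_{v_i^\vee}h_{v_i}$. This does not depend on the basis, and it is an even nilpotent endomorphism of $T$. We have
$$[\Phi,d]=\sum_i\iota_{v_i^\vee}(h_{v_i}d+dh_{v_i})=\iota_\epsilon,\qquad[\Phi,\iota_\epsilon]=0.$$
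Hence $e^{\Phi}d\,e^{-\Phi}=d+\iota_\epsilon$. So $(T,d)$ is acyclic, and so is its direct summand $F=\bigwedge^0W\otimes F$.

(2) Let $F$ be locally free. The factorizations $G$ for which the $2$-periodic complex of sheaves $\calH om(F,G)$ is exact form a thick subcategory. It contains the totalizations of bounded exact complexes, hence all acyclic objects. So if $F$ is acyclic, then $\id_F$ is locally a boundary in $\calH om(F,F)$. This says that the coherent sheaf
$$\{(h,c)\in\calH om(F,F)^{\mathrm{odd}}\oplus\oO_X\ :\ dh+hd=c\cdot\id_F\}$$
surjects onto $\oO_X$. Take for $W$ a vector bundle surjecting onto this sheaf.
\end{proof}

\section{Specialization by lattices}

We now construct the first arrow of \eqref{eq:main}.

\subsection{Lattices}

Let $r\colon D\to B\to X$ be the projection. For a factorization $(F,d)$ of $\phi_X$, put
$$F_t:=(r^*F)[t^{-1}],\qquad\delta:=d/t.$$
Then $F_t$ is a quasi-coherent sheaf on $D$, and $\delta^2=\bar\phi$. The functor $F\mapsto F_t$ is exact, because $B\times\C^*\to X$ is flat.

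\begin{definition}
A \textit{lattice} is a graded coherent subsheaf $L\subset F_t$ with $L[t^{-1}]=F_t$ and $\delta L\subset L$.
\end{definition}

Let $\overline F$ be the image of $r^*F$ in $F_t$. By Lemma \ref{lem:potential}, $\delta^2$ is a regular function, so
\begin{equation}\label{eq:lattice}
L_F:=\overline F+\delta\overline F
\end{equation}
is a lattice. By the same lemma, $(L/tL,\delta)$ is a factorization of $q$ on $\fC_f$ for any lattice $L$.

\begin{lemma}\label{lem:lattice}
The class $\spe(F):=[L/tL]\in K_0(\fC_f,q)$ does not depend on the lattice $L$, and it is additive on short exact sequences.
\end{lemma}

\begin{proof}
Let $L,L'$ be lattices, and suppose first that $tL\subset L'\subset L$. Then $L/L'$ and $L'/tL$ are factorizations on $\fC_f$, and $L/L'\cong tL/tL'$. Thus
$$[L/tL]=[L/L']+[L'/tL]=[tL/tL']+[L'/tL]=[L'/tL'].$$
In general, the lattices $L_k=L'+t^kL$ satisfy $tL_k\subset L_{k+1}\subset L_k$. As $D$ is quasi-compact, $L_k=L'$ for $k\gg0$ and $L_k=t^kL\cong L$ for $k\ll0$. This proves the first claim.

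Let $0\to F'\to F\to F''\to0$ be exact and let $L\subset F_t$ be a lattice. Then $L'=L\cap F'_t$ and $L''=L/L'$ are lattices in $F'_t$ and $F''_t$. The sequence $0\to L'\to L\to L''\to0$ stays exact modulo $t$, since $L''$ has no $t$-torsion.
\end{proof}

\subsection{The specialization map}

\begin{prop}\label{prop:sp}
The assignment $F\mapsto\spe(F)$ induces a homomorphism
$$\spe\colon K_0(X,\phi_X)\to K_0(\fC_f,q).$$
\end{prop}

\begin{proof}
By Lemmas \ref{lem:additive} and \ref{lem:lattice}, it is enough to show that $\spe(F)=0$ when $F$ is locally free and acyclic. Choose a twisted contraction $(W,\epsilon,h)$ of $F$ by Lemma \ref{lem:contraction}\,(2). For a local section $v$ of $r^*W$, both $h_v$ and $d$ preserve $\overline F$, because they act on $r^*F$. Therefore
$$th_v(L_F)=th_v\overline F+h_vd\,\overline F\subset\overline F\subset L_F,\qquad\delta\,(th_v)+(th_v)\,\delta=\epsilon(v).$$
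So $v\mapsto th_v$ is a twisted contraction of $L_F$, and it induces one of $L_F/tL_F$ on $\fC_f$. By Lemma \ref{lem:contraction}\,(1), $L_F/tL_F$ is acyclic.
\end{proof}

\begin{definition}\label{def:sigma}
With $p$ and $i$ as in \eqref{eq:pres}, the \textit{specialization map} is
$$\sigma\colon K_0(X,\phi_X)\xrightarrow{\spe}K_0(\fC_f,q)\to K_0(\fC,q)\xrightarrow{i_*p^*}K_0(E,q_E),$$
where the middle arrow is pushforward along the inclusion.
\end{definition}

\begin{remark}
Critical $K$-theory does not specialize in arbitrary families \cite[Rmk.~4.10]{CTZ}, since a contraction defined over $t\neq0$ may have poles along $t=0$. In the proof above, the contraction comes from $X$ and so has no poles.
\end{remark}

\section{The spinor morphism}

In this section we define the second arrow of \eqref{eq:main} and compute it. As in \cite{CTZ}, it is zero by definition where $E$ has odd rank. The parity of $\rk E$ depends only on $\bbE$, so from now on we assume $\rk E=2n$.

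\subsection{Definition}

Let $\Cl$ be the Clifford algebra bundle of $E$, with relation $e^2=-q_E(e)$. Let $A$ be a vector bundle on $M$ which is a $\Cl$-module, with a $\Z/2$-grading for which $E$ acts by odd maps. On the total space of $E$, the tautological section $\tau$ makes the pullback of $A$ into a locally free factorization $A_\tau$ of $-q_E$.

If $G$ is a factorization of $q_E$, then $G\otimes A_\tau$ is a $2$-periodic complex. For a local section $e$ of $E$, the action of $e$ is a null-homotopy of the linear function $e\tau+\tau e$. These functions generate the ideal of the zero section. So the cohomology sheaves of $G\otimes A_\tau$ are coherent sheaves on $M$, and we may put
$$\chi(G,A):=[\calH^0(G\otimes A_\tau)]-[\calH^1(G\otimes A_\tau)]\in K_0(M).$$
These cohomology sheaves vanish for acyclic $G$, because $A_\tau$ is locally free. By the long exact sequence of a cone, $\chi(-,A)$ is thus a homomorphism on $K_0(E,q_E)$.

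We recall some linear algebra \cite[Ch.~I]{LM}. For a maximal isotropic subbundle $\Lambda\subset E$, which exists locally, let $\Sigma=\Cl/(\Cl\cdot\Lambda)$, graded by parity. The action map $\Cl\to\Sigma\otimes\Sigma^\vee$ is an isomorphism. The filtration of $\Sigma$ by word length has associated graded $\bigwedge^\bullet\Lambda^\vee$, on which $\Lambda$ acts by interior product. The orientation gives a global \textit{volume element} $\omega\in\Gamma(M,\Cl)$, which anticommutes with $E$ and has square $1$. It is normalized to act on $\Sigma$ as $(-1)^{|\Lambda|}$ times the parity operator.

\begin{definition}\label{def:spin}
Regard $\Cl$ as a left module over itself, and grade it by the eigenvalue $\pm1$ of left multiplication by $\omega$. The \textit{spinor morphism} is
$$\Spin\colon K_0(E,q_E)\to K_0(M,\Z[1/2]),\qquad\Spin(G):=\frac{\chi(G,\Cl)}{\sqrt{[\Cl]}},$$
where $[\Cl]$ is the class of the underlying ungraded bundle, of rank $4^n$.
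\end{definition}

The same definition applies after any base change of $M$, and it commutes with flat pullback.

\subsection{Two properties}

\begin{lemma}\label{lem:isotropic}
Suppose, possibly after a base change, that $E$ has a maximal isotropic subbundle $\Lambda$. Then
\begin{equation}\label{eq:spinLambda}
\Spin(G)=(-1)^{|\Lambda|}\sqrt{\det\Lambda}\cdot\chi(G,\Sigma).
\end{equation}
If $G$ is a coherent sheaf on $\Lambda$, then $\chi(G,\Sigma)=0_\Lambda^![G]$, its derived restriction to the zero section.
\end{lemma}

\begin{proof}
From $\Cl\cong\Sigma\otimes\Sigma^\vee$ we get $\chi(G,\Cl)=(-1)^{|\Lambda|}[\Sigma^\vee]\cdot\chi(G,\Sigma)$, where brackets again denote ungraded classes. Since $[\Sigma]=\sum_k[\bigwedge^k\Lambda^\vee]$, we have $[\Sigma^\vee]=[\Sigma]\cdot\det\Lambda$. Hence $[\Sigma^\vee]^2=[\Cl]\cdot\det\Lambda$, and taking square roots gives \eqref{eq:spinLambda}.

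If $G$ is a sheaf on $\Lambda$, the differential of $G\otimes\Sigma_\tau$ lowers the word length filtration by one. The first page of the resulting spectral sequence is $G$ tensored with the Koszul resolution of the zero section of $\Lambda$. So the second page consists of coherent sheaves on the base, and has Euler characteristic $0^!_\Lambda[G]$. The later pages have the same Euler characteristic.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\nu\colon N\to M$ be projective, and write $\nu$ also for its base changes. For a coherent sheaf $G$ on $Z(q_E)\times_MN$, we have $\Spin(\nu_*[G])=\nu_*\Spin(G)$.
\end{lemma}

\begin{proof}
The two hypercohomology spectral sequences for $R\nu_*(G\otimes\Cl_\tau)$ have second pages
$$\calH^k(R^j\nu_*G\otimes\Cl_\tau)\qquad\text{and}\qquad R^j\nu_*\calH^k(G\otimes\Cl_\tau).$$
These are coherent sheaves on $M$, are $2$-periodic in $k$, and vanish for all but finitely many $j$. Comparing Euler characteristics over one period gives, by d\'evissage, $\chi(\nu_*[G],\Cl)=\nu_*\chi(G,\Cl)$. The factor $\sqrt{[\Cl]}$ commutes with $\nu_*$ by the projection formula.
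\end{proof}

\section{The critical pullback}

Definitions \ref{def:sigma} and \ref{def:spin} give the homomorphism \eqref{eq:main}. We show that it does not depend on the resolution, and then compare it with the earlier constructions.

\subsection{Independence of the resolution}

Let $\fQ\subset\fC$ be the zero locus of $q$, and put
$$\Theta:=\sqrt{\det V^\vee}\cdot\Spin\circ\,i_*p^*\circ\can\colon K_0(\fQ)\to K_0(M,\Z[1/2]).$$
Let $\nu\colon N\to M$ be the closed substack of the Grassmann bundle of $E$ which parametrizes maximal isotropic subbundles $\Lambda$, of either sign, containing the image of $a$. The universal $\Lambda$ is stable under translation by $V$. It is killed by $a^\vee$, since $\Lambda=\Lambda^\perp$. So we obtain a projective morphism
$$\mu\colon\fL:=[\Lambda/V]\hookrightarrow\fQ\times_MN\to\fQ.$$

\begin{lemma}\label{lem:generate}
The map $\mu_*\colon K_0(\fL)\to K_0(\fQ)$ is surjective.
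\end{lemma}

\begin{proof}
On $\fQ$, the image of $a$ and the tautological section of $\coker a$ span an isotropic subsheaf $K$ of the pullback of $E$. The map $\mu$ parametrizes the maximal isotropic subbundles containing $K$. Stratify $\fQ$ by finitely many reduced locally closed substacks on which $E/K$ is locally free. By d\'evissage, the localization sequence and induction, it suffices to prove surjectivity over each stratum.

Over a stratum, $K$ defines an isotropic subbundle, and $\mu$ is the bundle of maximal isotropic subspaces of $K^\perp/K$. If $K^\perp/K=0$, it is an isomorphism. Otherwise, its part $\mu_+$ of positive sign is smooth and projective, and its fibers are connected orthogonal Grassmannians. Then $R\mu_{+*}\oO=\oO$, so $\mu_{+*}\mu_+^*=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the independence of the resolution remains. The map $K_0(X,\phi_X)\to K_0(\fC,q)$ in Definition \ref{def:sigma} does not involve the resolution. So by \eqref{eq:can} and Lemma \ref{lem:generate}, it suffices to consider $\Theta(\mu_*[G])$ for a coherent sheaf $G$ on $\fL$. Flat base change and Lemmas \ref{lem:push} and \ref{lem:isotropic} give
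\begin{equation}\label{eq:intrinsic}
\Theta(\mu_*[G])=\nu_*\Big((-1)^{|\Lambda|}\sqrt{\det\Lambda\otimes\det V^\vee}\cdot0^!_\Lambda\,p^*[G]\Big).
\end{equation}

Take a second resolution $(V',E')$, with presentation $p'\colon C'\to\fC$, and keep the same $N$ and $\fL$. The preimage $\Lambda'\subset C'\times_MN$ of $\fL$ is a closed isotropic subcone of $\nu^*E'$. It is a $V'$-torsor over $\fL$, so it is smooth over $N$, of relative dimension
$$n-\rk V+\rk V'=\tfrac12\rk E'.$$
A cone which is smooth over its base is a vector bundle \cite[\S1]{BF}. Thus $\Lambda'$ is a maximal isotropic subbundle with $\fL=[\Lambda'/V']$, and \eqref{eq:intrinsic} holds for the second resolution with $\Lambda',V',p'$ in place of $\Lambda,V,p$.

Each of the three factors in \eqref{eq:intrinsic} is the same for both resolutions:
\begin{itemize}
\item by \S\ref{sec:cones}, the sign at $y\in N$ is that of the subspace of isomorphism classes of points of $\fL_y$;
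\item $\det\Lambda\otimes\det V^\vee$ is the determinant of the tangent complex of $\fL/N$ along the zero section;
\item $0^!_\Lambda p^*[G]$ is the derived pullback of $G$ along the zero section $N\to\fL$.
\end{itemize}
Hence $\Theta$, and with it $f^!_{\pi_X}$, does not depend on the resolution.
\end{proof}

\subsection{Comparison with earlier constructions}\label{sec:compare}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $G$ be a coherent sheaf on $Z(\phi_X)$, viewed as a factorization with $d=0$. Then $L_G=\overline G$ is a $t$-torsion-free coherent extension of the pullback of $G$ to $Z(\phi)\times\C^*$. It is a sheaf on the closure of $Z(\phi)\times\C^*$ in $D$, which is the deformation space of $f_Z$ and lies in $Z(\bar\phi)$. So $L_G/tL_G$ represents the usual specialization of $\pi_X^*[G]$. Thus $\sigma\circ\can$ is induced by the usual specialization of zero loci, and this is the property that defines $\sigma$ in \cite[Def.~4.9]{CTZ}.

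The spinor morphism of \cite[\S5]{CTZ} first pulls back along a bundle $\rho$ of isotropic subspaces with $\rho_*\rho^*=\id$, and then along an affine bundle over which $E=\Lambda\oplus\Lambda^\vee$. There $\Sigma_\tau$ is their Koszul factorization, and they apply the right side of \eqref{eq:spinLambda}. Finally they undo the two pullbacks, by homotopy invariance and by $\rho_*$. Since our $\Spin$ commutes with flat pullback, Lemma \ref{lem:isotropic} shows that the two agree.

Park's map $\sqrt{f_Z^!}$ \cite[App.~B.2]{Park1} is the usual specialization to $\fC_{f_Z}\subset\fQ$, followed by the analogue of $\Theta$ in which the localized square root Euler class $\sqrt e(E,\tau)$ of Oh and Thomas replaces $\Spin$. That class commutes with projective pushforward, and on a maximal isotropic subbundle $\Lambda$ it equals $(-1)^{|\Lambda|}\sqrt{\det\Lambda}\cdot0^!_\Lambda$ (\cite[\S5.2]{OT}, \cite[App.~B]{Park1}). So the analogue also satisfies \eqref{eq:intrinsic}, and it equals $\Theta$ by Lemma \ref{lem:generate}. Together with the first paragraph, this gives $f^!_{\pi_X}\circ\can=\sqrt{f_Z^!}\circ\pi_X^*$. Uniqueness follows from \eqref{eq:can}.
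\end{proof}

\begin{remark}\label{rmk:CO}
For locally free $F$, Choa and Oh \cite[\S2]{CO} construct a projective map $b\colon D'\to D$ which is an isomorphism over $t\neq0$, and a $t$-torsion-free factorization $\xi$ of $\bar\phi$ on $D'$ which extends $(F,d/t)$. Their specialization is $Rb_*(\xi/t\xi)$. By the long exact sequence for multiplication by $t$, its class in $K_0(\fC_f,q)$ is
$$\sum_j(-1)^j\Big([\coker(t\,|\,R^jb_*\xi)]-[\ker(t\,|\,R^jb_*\xi)]\Big).$$
The expression $[\coker t]-[\ker t]$ is additive, and it vanishes on factorizations killed by $t$. For $j>0$, a power of $t$ kills $R^jb_*\xi$, so only $j=0$ contributes. Since $b_*\xi$ is a lattice, the class is $\spe(F)$ by Lemma \ref{lem:lattice}. So, where both are defined, the specializations of \cite{CO} and \cite{CTZ} agree in $K_0(E,q_E)$, as expected in \cite[\S1]{CO}.
\end{remark}

\end{document}
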